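# Controlled Soft Breaking of 𝒩=1 SQCD Beyond First Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the vacuum of softly broken $SU(N)$ SQCD with $F<N$ light flavors at weak coupling, without expanding in the ratio of the soft terms to the quark masses. With a gaugino mass and arbitrary diagonal quark and squark masses, the phase diagram is that of a chiral Lagrangian with $N+F$ flavors. This gives the boundary of the CP violating phase at $\theta=\pi$ in closed form, and it is independent of the squark masses. We count the metastable vacua and show how the $N$ branches of SQCD become the $F$ branches of the chiral Lagrangian while the ground state remains analytic. We also solve the model with squark mixing up to its stability bound, and obtain the one-flavor critical mass of anomaly mediated SQCD for every $N$.

## 1 Introduction

The exact superpotentials of supersymmetric QCD (SQCD) [1] make the $\theta$ dependence of some non-supersymmetric gauge theories calculable. Evans, Hsu and Schwetz [2] gave the quarks a common mass $m$ and added either a gaugino mass or a squark mixing term. At first order in the soft term, taken small compared with $m$, the $N$ supersymmetric vacua are split and cross at $\theta=\pi$. The chiral Lagrangian of QCD has $F$ branches instead, and they regarded this mismatch as an obstacle to a smooth connection.

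The opposite regime, with quark masses small compared with the soft terms, was studied in [3, 4]. Dine, Draper, Stephenson-Haskins and Xu [5] took the squark mass to dominate, and observed that the number of minima along the $\eta'$ direction changes from $N$ to $F$. Draper [6] combined the two soft terms of [2] at first order. Recent work on quartic deformations [7] is also first order in the breaking.

The most complete results concern anomaly mediation [8, 9]. There Csáki, Ruhdorfer and Youn [9] found the one-flavor critical mass for CP violation at $\theta=\pi$ analytically for $N=2$, $N=3$ and large $N$. For other $N$, and for several unequal masses, they obtained the phase boundary numerically.

In this paper we solve both models of [2], for all $1\le F<N$, to all orders in the ratio of soft terms to quark masses. We minimize over the full meson matrix, with no ansatz. Our main result is that a gaugino mass $m_\lambda$ acts on the phase diagram as $N$ additional quarks of mass

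$$
\mu=\frac{8\pi^2|m_\lambda|}{g^2N}.
$$

The vacuum is unique for $|\theta|<\pi$. At $\theta=\pi$, with $m_1$ the lightest quark mass, CP is spontaneously broken if and only if

$$
\frac1{m_1}<\sum_{i=2}^{F}\frac1{m_i}+\frac N\mu . \tag{1}
$$

Inequalities of this type are familiar from chiral Lagrangians [10, 11], and Draper [6] wrote the corresponding angular potential for QCD with an adjoint fermion at first order in the masses. What is new is that in SQCD this potential governs the problem at every ratio of the masses, with known coefficients.

We then count all local minima for degenerate quarks, solve the squark mixing model, and extend the analytic results of [9].

## 2 𝒩=1 SQCD

Write $N=N_c$, $F=N_f$, $n=N-F\ge1$ and $b=3N-F$. The quarks $Q$ and $\tilde Q$ are $N\times F$ and $F\times N$ matrices, and $M=\tilde QQ$. The low energy superpotential is [1]

$$
W=nS+{\rm Tr}\,mM,\qquad S^{n}\det M=\Lambda^{b}e^{i\theta}, \tag{2}
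$$

with $\Lambda>0$ and $m={\rm diag}(m_i)$, $0<m_1\le\dots\le m_F$. Keeping $S$ as a constrained variable includes all $n$ branches of the root at once. We parametrize

$$
S=se^{i\phi_0},\qquad M=e^{i\phi_0}PU,\qquad P'=U^\dagger PU,
$$

with $s>0$, $P$ positive Hermitian and $U$ unitary. The constraint becomes

$$
s^n\det P=\Lambda^b,\qquad e^{iN\phi_0}\det U=e^{i\theta}. \tag{3}
$$

At large vevs the quarks have canonical kinetic terms. The D-flatness condition $QQ^\dagger=\tilde Q^\dagger\tilde Q$ gives $\tilde Q\tilde Q^\dagger=P$ and $Q^\dagger Q=P'$. Since $dW={\rm Tr}\,G\,dM$ with $G=m-sU^\dagger P^{-1}$, the F-term potential is

$$
\begin{aligned}
V_F&={\rm Tr}\,GPG^\dagger+{\rm Tr}\,G^\dagger P'G\\
&={\rm Tr}\,m^2(P+P')+2s^2\,{\rm Tr}\,P^{-1}-4s\,{\rm Re\,Tr}\,mU .
\end{aligned}
$$

The matrix $P$ has cancelled from the cross term. This cancellation is what makes the problem solvable.

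## 3 Soft Supersymmetry Breaking

We add a gaugino mass, squark masses and squark mixing:

$$
V_{\rm soft}=-2a\,{\rm Re}\,S+{\rm Tr}\,\tilde m^2(P+P')-2\,{\rm Re\,Tr}\,BM .
$$

In the spurion notation of [2], $B=F_m$, and $a=2\pi iF_\tau$ is the F-component of $\ln(\Lambda^be^{i\theta})$. For a canonical mass term $\frac12m_\lambda\lambda\lambda$, $|a|=16\pi^2|m_\lambda|/g^2=2N\mu$.

We take $\tilde m^2$ and $B$ diagonal, with $a,B_i\ge0$ and $\Omega=m^2+\tilde m^2={\rm diag}(\omega_i^2)>0$. In either model of [2] the phases can be rotated into this form, and $\theta$ is then their $\theta_{phys}$. By CP and periodicity it suffices to take $0\le\theta\le\pi$. The full potential is

$$
\begin{aligned}
V={}&{\rm Tr}\,\Omega(P+P')+2s^2\,{\rm Tr}\,P^{-1}-4s\,{\rm Re\,Tr}\,mU\\
&-2as\cos\phi_0-2\,{\rm Re}\big(e^{i\phi_0}{\rm Tr}\,BPU\big).
\end{aligned}\tag{4}
$$

We denote the vacuum energy by $E(\theta)$.

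In [2] the unknown Kähler terms were controlled by making the soft terms much smaller than $m$. Here, as in [4, 9], they are controlled by weak coupling. Let all mass parameters be proportional to a scale $m_0\ll\Lambda$, with fixed but arbitrary ratios. Then the squark vevs scale as $v^2\sim\Lambda^2(\Lambda/m_0)^{n/N}\gg\Lambda^2$. With parameters renormalized at this scale, corrections to (4) are suppressed by $g^2(v)N/8\pi^2$ or by powers of $m_0/v$. They respect CP and the flavor symmetries. We make the usual assumption that the strongly coupled region of small vevs, which lies behind a parametrically high barrier, contains no lower state.

Everything below is an exact statement about (4), and hence a statement about the gauge theory at leading order in this expansion. Two general facts will be used repeatedly.

**The radial equations.** On diagonal configurations set $P={\rm diag}(s/t_i)$ and $U={\rm diag}(e^{i\phi_i})$. Define $\psi_i=\phi_i+\phi_0$ and $D_i=\omega_i^2-B_i\cos\psi_i$. Then

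$$
V=2s\Big[\sum_i\Big(t_i+\frac{D_i}{t_i}-2m_i\cos\phi_i\Big)-a\cos\phi_0\Big],\qquad s=\Big(\Lambda^b\prod_it_i\Big)^{1/N}. \tag{5}
$$

The $t_i>0$ are unconstrained, and the angles obey $\sum\phi_i+N\phi_0=\sum\psi_i+n\phi_0=\theta$ mod $2\pi$. Stationarity in the $t_i$ requires that, for a common number $r$,

$$
t_i-\frac{D_i}{t_i}=r,\qquad V=-2Nrs . \tag{6}
$$

We take the larger root, which is the only positive one when $D_i>0$. Substituting in (5) gives

$$
t_i=\frac{r+\sqrt{r^2+4D_i}}2,\qquad Nr+\sum_i\sqrt{r^2+4D_i}=2\sum_im_i\cos\phi_i+a\cos\phi_0 . \tag{7}
$$

When all $D_i>0$, the left side of the second equation increases strictly from $-\infty$ to $\infty$, because $N>F$. The solution is then unique.

**Folding the angles.** Suppose that angles $\alpha_j\in(-\pi,\pi]$ obey $\sum\ell_j\alpha_j=\theta$ mod $2\pi$, with positive integers $\ell_j$. Suppose that the energy is a sum of terms $-J\cos\alpha_j$ and $-J\cos(\alpha_j-\alpha_k)$ with positive coefficients, and that these terms link every angle to $0$, directly or through other angles. Then every global minimum satisfies

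$$
\alpha_j\ge0,\qquad\sum_j\ell_j\alpha_j=\theta , \tag{8}
$$

up to an overall change of sign when $\theta=\pi$.

To prove this, note that $L=\sum\ell_j|\alpha_j|\ge\theta$. If $L>\theta$, replace $\alpha_j$ by $\theta|\alpha_j|/L$, which obeys the constraint. Taking absolute values lengthens no link on the circle, and the rescaling strictly shortens at least one. The energy would decrease, so $L=\theta$. The constraint then forces all angles to have the same sign, which can be negative only if $\theta=\pi$.

## 4 Controlled 𝒩=0 Theories

### 4.1 Gaugino and Squark Masses

Set $B=0$ and $a>0$. The potential is

$$
V=\Phi(P)+\Phi(P')-4s\,h, \tag{9}
$$

where

$$
\Phi(P)={\rm Tr}\,\Omega P+s^2\,{\rm Tr}\,P^{-1},\qquad h={\rm Re\,Tr}\,mU+N\mu\cos\phi_0 .
$$

At fixed $s$ we minimize the three terms separately, and then check that the minima are compatible.

At fixed determinant, $\Phi$ grows without bound as $P$ degenerates, so it has a minimum. There $\Omega=s^2P^{-2}+cP^{-1}$, with $c$ a Lagrange multiplier. Hence $P$ commutes with $\Omega$, and its eigenvalues solve $\omega_i^2x_i-s^2/x_i=c$. The left side increases with $x_i$, and the determinant fixes $c$. The minimum is therefore a unique diagonal matrix $P_*(s)$.

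Stationarity of $h$ subject to (3) gives

$$
Um-mU^\dagger=2i\sigma\,{\bf 1},\qquad\sigma=\mu\sin\phi_0 . \tag{10}
$$

Thus $Um$ commutes with its adjoint, which says $Um^2U^\dagger=m^2$. So $U$ can be diagonalized by a flavor rotation that preserves $m$.

Now replace $\phi_0$ by $N$ independent angles. The enlarged problem is to maximize

$$
\sum_{j=1}^{N+F}\nu_j\cos\alpha_j,\qquad(\nu_j)=(m_1,\dots,m_F,\underbrace{\mu,\dots,\mu}_{N}), \tag{11}
$$

with $\sum\alpha_j=\theta$ mod $2\pi$. This is the vacuum problem of the chiral Lagrangian with $N+F\ge3$ flavors [10]. We give its solution with a proof, since we need uniqueness and need the $N$ new angles to come out equal.

A maximum satisfies (8) and $\nu_j\sin\alpha_j=\sigma$. A lighter mass never has a smaller angle, since exchanging the two angles would increase (11). So the largest angle $\alpha$ belongs to a smallest mass $\nu_*$. By (8) all other angles are at most $\pi/2$. With $k_j=\nu_*/\nu_j\le1$ we obtain

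$$
\alpha_j=\arcsin(k_j\sin\alpha),\qquad\theta=\Theta(\alpha)\equiv\alpha+\sum_{j\ne*}\arcsin(k_j\sin\alpha). \tag{12}
$$

For $k<1$ the second derivative of $\arcsin(k\sin\alpha)$ is $-k(1-k^2)\sin\alpha/(1-k^2\sin^2\alpha)^{3/2}$. For $k=1$ the function is $\min(\alpha,\pi-\alpha)$. So $\Theta$ is concave on $[0,\pi]$, with

$$
\Theta(0)=0,\qquad\Theta(\pi)=\pi,\qquad\Theta'(\pi)=1-K,\qquad K=\sum_{j\ne*}k_j .
$$

There are three cases.

* If $\theta<\pi$, concavity gives exactly one solution of (12), and $\Theta'>0$ there.
* If $\theta=\pi$ and $K\le1$, all $k_j<1$ and $\Theta$ is strictly concave. The only solution is $\alpha=\pi$, which preserves CP.
* If $\theta=\pi$ and $K>1$, there is exactly one further solution $\alpha<\pi$. The point $\alpha=\pi$ is not a maximum, because the variation $\delta\alpha=\epsilon$, $\delta\alpha_j=-\epsilon k_j/K$ raises (11) by $\frac12\nu_*(1-1/K)\epsilon^2$ at leading order. The maxima are the further solution and its CP image.

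If some $k_j=1$, then $K>1$ and $\Theta>\pi$ on $[\pi/2,\pi)$, so $\alpha<\pi/2$ and $\alpha_j=\alpha$. Equal masses therefore always have equal angles. In particular the $N$ gaugino angles coincide, and the enlarged problem has the same maxima as $h$. The maximizing $U$ is a function of $m$, so it commutes with $P_*(s)$. All three terms of (9) are thus minimized at once.

It remains to vary $s$. By (3), $\Phi(P_*)$ diverges as $s\to0$ and grows faster than $s^2$ as $s\to\infty$. A minimum exists, and it must be the unique solution of (7). Writing $h(\theta)$ for the maximum of (11), the vacuum energy is

$$
\boxed{\;E=-2Nr\Big[\Lambda^b\prod_i\frac{r+\sqrt{r^2+4\omega_i^2}}2\Big]^{1/N},\qquad Nr+\sum_i\sqrt{r^2+4\omega_i^2}=2h(\theta).\;} \tag{13}
$$

For $|\theta|<\pi$ the vacuum is unique. Since $\Theta'>0$, it is analytic in $\theta$ and in all the masses. Nothing singular happens where two masses compete to be the smallest, because there all angles are below $\pi/2$ and the Hessian of (11) is definite.

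From $dE/dh=-4s$ and $dh/d\theta=-\sigma$ we obtain the slope and the topological susceptibility:

$$
E'(\theta)=4s\sigma,\qquad E''(0)=\frac{4s}{\sum_i1/m_i+N/\mu}. \tag{14}
$$

The condition $K>1$ is equivalent to (1). For $m_1<\mu$ this is immediate, and for $\mu\le m_1$ both hold because $N\ge2$. When (1) holds, there are exactly two vacua at $\theta=\pi$ and the transition is first order, with $E'$ jumping by $8s\sigma$. When the opposite strict inequality holds, $\Theta'(\pi)>0$ and there is no transition in $\theta$. At equality the two vacua merge continuously and $E''(\pi)$ diverges.

The squark masses affect the size of $E$, but not the vacuum angles or the phase boundary. For $F=1$ the critical mass is $\mu/N$. For $F\ge2$ degenerate quarks, CP is broken at $\theta=\pi$ for every $\mu$, and $SU(F)_V$ is unbroken at every $\theta$.

The known limits follow from (13). For $\tilde m=0$ and $\mu\ll m_i$ one finds $r\simeq2\mu\cos(\theta/N)$, so

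$$
E\simeq-2a(\Lambda^b\det m)^{1/N}\cos(\theta/N),
$$

as in [2]. For $m_i\to0$ with a common $\tilde m$ one finds

$$
t=\frac{a+\sqrt{a^2+4(N^2-F^2)\tilde m^2}}{2(N+F)},
$$

which is Eq. (2.11) of [4]. For $m_i\ll\mu$ the gaugino angles tend to zero, and (11) becomes the $F$-flavor chiral Lagrangian.

### 4.2 Metastable Vacua

We continue with $B=0$ and take $F\ge2$ flavors with common $m$ and $\tilde m$. Then $V=2\Phi(P)-4sh$, with $s$ fixed by $P$. At each value of $h$ there is exactly one stationary $P$, and it is the minimum. The local minima of $V$ therefore correspond one to one to the local maxima of $h$.

By (10), a stationary point has $m\sin\phi_i=\mu\sin\phi_0=\sigma$, so the $\cos\phi_i$ agree up to sign. A local maximum requires

$$
m\sum_i\cos\phi_i\,\delta\phi_i^2+N\mu\cos\phi_0\,\delta\phi_0^2\ge0\quad\text{whenever}\quad\sum_i\delta\phi_i+N\delta\phi_0=0 . \tag{15}
$$

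Suppose $\cos\phi_1<0$, and consider the direction $\delta\phi_1=-\delta\phi_2$. If $\cos\phi_2<0$, the form is negative along it. If $\cos\phi_2>0$, the form vanishes along it but has a nonzero cross term with the direction $\delta\phi_1=-N\delta\phi_0$, so it is indefinite.

Hence $U=e^{i\phi}{\bf 1}$ with $|\phi|\le\pi/2$. The $SU(F)$ directions are stable for $|\phi|<\pi/2$. By (15) the singlet direction is stable when

$$
\Delta\equiv Nm\cos\phi+F\mu\cos\phi_0>0 .
$$

Along the curve $m\sin\phi=\mu\sin\phi_0$, the angle $\theta=F\phi+N\phi_0$ obeys

$$
\frac{d\theta}{d\phi_0}=\frac{\Delta}{m\cos\phi},\qquad\frac{d\theta}{d\phi}=\frac{\Delta}{\mu\cos\phi_0},
$$

so it is monotonic on each stable arc.

For $\mu<m$ we have $m\cos\phi>\mu|\cos\phi_0|$. The whole circle of $\phi_0$ is stable, and $\theta$ advances by $2\pi N$ around it. There are thus exactly $N$ local minima at every $\theta$. The $N$ vacua of [2] persist throughout $\mu<m$.

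For $\mu>m$ there are two arcs. The arc with $\cos\phi_0>0$ is stable for all $|\sigma|<m$. The arc with $\cos\phi_0<0$ is stable only for

$$
\sigma^2<\sigma_*^2=\frac{N^2m^2-F^2\mu^2}{N^2-F^2}.
$$

Away from the endpoints of these arcs, the number of local minima is therefore

$$
\#\{k\in\mathbb Z:|\theta+2\pi k|<\Theta_+\}+\#\{k\in\mathbb Z:|\theta+2\pi k-N\pi|<\Theta_-\}, \tag{16}
$$

where

$$
\Theta_+=\frac{F\pi}2+N\arcsin\frac m\mu,\qquad\Theta_-=N\arcsin\frac{\sigma_*}\mu-F\arcsin\frac{\sigma_*}m .
$$

The second term is absent for $\mu\ge Nm/F$. As $\mu\to m$, $\Theta_++\Theta_-\to N\pi$ and we recover $N$ minima. As $\mu/m\to\infty$, we are left with $\phi=(\theta+2\pi k)/F$ and $\cos\phi>0$, the locally stable branches of the chiral Lagrangian.

This explains how the number of branches changes. The component of the stationary curve through the ground state winds once in $\phi_0$ when $\mu<m$, and once in $\phi$ when $\mu>m$. It closes after $\theta$ advances by $2\pi N$ in the first case and by $2\pi F$ in the second. The curve reconnects at $\mu=m$, at the points $\phi=\phi_0=\pm\pi/2$. These lie at $\theta=\pm(N+F)\pi/2$, outside the interval $|\theta|\le\pi$ on which the branch is the ground state.

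### 4.3 Squark Mass Mixing

The other model of [2] has $a=\tilde m=0$, $m_i=m$ and $B_i=B>0$. For $B>m^2$ the potential (4) is unbounded below. We solve the whole range $0<B<m^2$. A minimum exists there, because

$$
V\ge2(m^2-B){\rm Tr}\,P+2s^2\,{\rm Tr}\,P^{-1}-4Fms .
$$

Diagonalize $P$ by a flavor rotation. Then $U$ enters through $-{\rm Re\,Tr}\,CU$, with $C=4ms+2Be^{i\phi_0}P$ diagonal. After absorbing the phases of $C$ into $U$, the argument following (10) shows that the optimum at fixed $\det U$ is attained by a diagonal $U$. By continuity this also holds for singular $C$.

It is enough to prove that every diagonal minimum is flavor symmetric. Any minimum then has $P\propto{\bf 1}$, so its $U$ can be diagonalized by a flavor rotation and is proportional to ${\bf 1}$ as well.

Consider a diagonal minimum. By (8) we may take $\psi_i,\phi_0\ge0$ with $\sum\psi_i+n\phi_0=\theta$. Put $s_0=(\Lambda^bm^F)^{1/N}$. Evaluating $V$ at $t_i=m$, $\psi_i=\phi_0=\theta/N$ gives

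$$
E\le-\frac{2FBs_0}m\cos\frac\theta N . \tag{17}
$$

Thus $E<0$. In the borderline case $N=2$, $\theta=\pi$, a small shift $\psi\to\psi-\epsilon$, $\phi_0\to\phi_0+\epsilon$ makes $V$ negative. By (6) it follows that $r>0$, $t_i>r$ and $t_i^2>D_i$.

We will use two elementary relations for $D=m^2-B\cos\psi\in(0,2m^2)$:

$$
\begin{aligned}
B^2\sin^2\psi&=B^2-(m^2-D)^2<2m^2D,\\
2DB\cos\psi-B^2\sin^2\psi&=m^4-B^2-D^2>-D^2 .
\end{aligned}\tag{18}
$$

The angular equations, with Lagrange multiplier $\zeta$, are

$$
\frac{B\sin\psi_i}{t_i}+2m\sin\phi_i=\zeta,\qquad-2m\sum_i\sin\phi_i=n\zeta . \tag{19}
$$

They imply $N\zeta=\sum_iB\sin\psi_i/t_i$. By (18) each $B\sin\psi_i/t_i$ lies in $[0,\sqrt2m)$, and so does $\zeta$. Hence $|\sin\phi_i|<1/\sqrt2$, and each $|\phi_i|$ is either below $\pi/4$ or above $3\pi/4$.

We now exclude the second possibility. For $N=2$ there is one flavor, and $E<0$ already requires $\cos\phi>0$. For $N\ge3$, let $c=\cos(\pi/N)$ and let $\bar t$ be the geometric mean of the $t_i$. Then

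$$
\bar t\ge\frac{FBc}{Nm}.
$$

This is trivial if $\bar t\ge m$. Otherwise $s<s_0$, and (6) and (17) give the same lower bound on $r$, which is less than $\bar t$.

Compare the minimum with the configuration $t_i=\bar t$, $\psi_i=\phi_0=\theta/N$, which has the same $s$. Call its energy $V'$. If some $|\phi_i|>3\pi/4$, the arithmetic-geometric mean inequality applied to $\sum[t_i+(m^2-B)/t_i]$ gives

$$
E-V'\ge2s\Big[(2+\sqrt2)m-\frac{FB(1-c)}{\bar t}\Big]\ge2sm\Big[2+\sqrt2-N\Big(\frac1c-1\Big)\Big]>0 .
$$

The last step holds because $N(1/c-1)$ equals $3$ at $N=3$ and decreases with $N$. This contradicts minimality, so all $|\phi_i|<\pi/4$.

At fixed $r$ and $\phi_0$, Eq. (6) makes the left side of the first equation in (19) a function $f(\psi_i)$, the same for every flavor. On the interval $|\psi-\phi_0|<\pi/4$, Eq. (18) and $t^2>D$ give

$$
f'=\frac1t\Big[B\cos\psi-\frac{B^2\sin^2\psi}{t^2+D}\Big]+2m\cos(\psi-\phi_0)>-\frac{\sqrt D}2+\sqrt2\,m>0 .
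$$

All the $\psi_i$ are therefore equal, and so are all the $t_i$. The flavor symmetry is unbroken.

Write $\xi=\phi_0-\psi$ and $te^{i\xi}=p+iy$. Equations (6) and (19) reduce to

$$
y=\frac{nB\sin\psi}{2Nm},\qquad(N+F)t^2-2Fmp=nD .
$$

In particular $0\le\xi<\pi/4$, and $\theta=N\psi+n\xi$ implies $\psi\le\pi/2$. By (18), $(N+F)y^2<nD/2$, so the quadratic equation for $p$ has exactly one positive root. The solution, with $\psi$ as parameter, is

$$
\boxed{\;\begin{aligned}
p&=\frac{Fm+R}{N+F},\qquad R=\sqrt{F^2m^2+(N+F)\big[nD-(N+F)y^2\big]},\\
\theta&=N\psi+n\arctan\frac yp,\qquad E=-2N\Big(t-\frac Dt\Big)(\Lambda^bt^F)^{1/N}.
\end{aligned}\;} \tag{20}
$$

It remains to show that $\theta$ determines $\psi$. On $[0,\pi/2]$, differentiation gives

$$
\frac{d\xi}{d\psi}=\frac{n\big[n(2DB\cos\psi-B^2\sin^2\psi)+2FmpB\cos\psi\big]}{4NmRt^2}>-\frac{n^2D^2}{4NmRt^2}>-\frac{\sqrt2}4 .
$$

In the last step we used $t^2>nD/(N+F)$, $R^2>n(N+F)D/2$ and $D\le m^2$. Hence $d\theta/d\psi>N-n\sqrt2/4>0$.

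For every $0<B<m^2$ the vacuum is thus unique and analytic on $|\theta|<\pi$. At $\theta=\pi$ there are exactly two vacua, exchanged by CP. The transition is first order, since $E'=2FBs\sin\psi/(Nt)$ does not vanish as $\theta\to\pi$. At first order in $B$, Eq. (20) saturates (17), which is the result of [2].

### 4.4 Anomaly Mediation

When both $a$ and $B$ are present the potential does not separate, but the onset of the CP violating instability can still be found exactly. At $\theta=\pi$ take $\phi_0=0$, $\psi_1=\pi$ and $\psi_{i\ge2}=0$, with the $t_i$ given by (7). Define

$$
\eta_i=\cos\psi_i,\qquad w_i=2m_i+\frac{B_i}{t_i},\qquad\kappa_i=\frac{2m_i}{w_i},\qquad\hat a=a+\sum_i\eta_i\kappa_i\frac{B_i}{t_i}.
$$

CP and $U(1)^F$ prevent the angles from mixing with the other fields. With $e_i=\delta\psi_i-\kappa_i\delta\phi_0$, the quadratic terms of (5) and the constraint are

$$
\delta V=s\Big[\sum_i\eta_iw_ie_i^2+\hat a\,\delta\phi_0^2\Big],\qquad\sum_ie_i+\Big(n+\sum_i\kappa_i\Big)\delta\phi_0=0 .
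$$

Eliminate $e_1$ and apply the Cauchy–Schwarz inequality. The neutral pseudoscalars all have positive mass squared if and only if $\hat a>0$ and

$$
\frac1{w_1}>\sum_{i\ge2}\frac1{w_i}+\frac{(n+\sum_i\kappa_i)^2}{\hat a}. \tag{21}
$$

For $B=0$ this gives the same boundary as (1).

Anomaly mediation is the case $a=(3N-F)m_{3/2}$, $B_i=m_{3/2}m_i$, $\tilde m=0$ [8]. Its leading order potential is unbounded at very large vevs when $m_i<m_{3/2}$. Following [9], we take the vacuum to be the lowest local minimum.

For $F=1$, set $m_{3/2}=1$ and $m_1=z$, so that $a=3N-1$ and $n=N-1$. The CP symmetric point has $D=D_0=z^2+z$ and $t=t_0$, the positive root of

$$
(N+1)t_0^2-(a-2z)t_0-nD_0=0 .
$$

Condition (21) reads $a>2N^2z+n^2z/t_0$. Eliminating $t_0$, the point is stable for $z<z_c$ and unstable for $z>z_c$, where $z_c$ solves the cubic

$$
\boxed{\;(z+1)Y^2+(N-1)(3N-1-2z)\,Y=(N+1)(N-1)^3z,\qquad Y=3N-1-2N^2z .\;} \tag{22}
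$$

The root with $z>0$ and $Y>0$ is unique, because in that range the left side decreases to zero while the right side increases from zero.

For $N=2$ and $N=3$, Eq. (22) becomes $32z^3-54z+25=0$ and $27z^3+9z^2-48z+16=0$. The roots are Eqs. (3.4) and (3.5) of [9]. At large $N$ it gives their value $9/(7N)$.

We now show, for all $N\ge3$, that no first order transition occurs before $z_c$. The case $N=2$ is solved in [9]. Let $z\le z_c$. The bounds $z<a/2N^2$ and $t_0>(a-2z)/(N+1)$ give

$$
z<\tfrac49,\quad t_0>\tfrac{16}9\quad(N=3);\qquad z<\tfrac{11}{32},\quad t_0>\tfrac{33}{16}\quad(N\ge4). \tag{23}
$$

In particular $r=t_0-D_0/t_0>3t_0/4$. Let $E_0=-2Nr\,s(t_0)$ be the energy of the symmetric point.

At any local minimum, radial stability requires $(N+1)t+nD/t\ge0$, so $t-D/t\le2Nt/n\le3t$. By (6), a local minimum with $V\le E_0$ must therefore have $\rho\equiv t_0/t<4$.

To bound $V$ from below at fixed $t$, we may use (8) and take $\psi=\pi-n\phi_0$ with $0\le n\phi_0\le\pi$. Put $u=1-\cos n\phi_0$. Using $N\rho^{1/N}\ge N+\ln\rho$ we find

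$$
\frac{V-E_0}{2s}\ge(t_0-r)(\rho-1-\ln\rho)+t_0\Big(\frac1\rho-1+\ln\rho\Big)-\frac{zu(\rho-1)}{t_0}+A, \tag{24}
$$

where

$$
A=a(1-\cos\phi_0)-2z(1-\cos N\phi_0)-\frac{zu}{t_0}.
$$

Concavity of the sine gives $1-\cos k\phi_0\ge(k/n)^2u$ for $0\le k\le n$. Together with $a\ge2N^2z+n^2z/t_0$, this implies

$$
\begin{aligned}
A&\ge2z\big[N^2(1-\cos\phi_0)-(1-\cos N\phi_0)\big]\\
&=2z(1-\cos\phi_0)\sum_{j,k=0}^{n}\big[1-\cos(j-k)\phi_0\big]\ge\gamma zu^2,\qquad\gamma=\frac{N^2(N^2-1)}{3n^4}.
\end{aligned}
$$

For $\rho\le1$ every term on the right of (24) is non-negative. For $1<\rho<4$ the right side is at least

$$
\frac{t_0}{32}(\rho-1)^2-\frac z{t_0}u(\rho-1)+\gamma zu^2 .
$$

This form is positive definite when $8z<\gamma t_0^3$. That follows from (23), since $\gamma=3/2$ for $N=3$ and $\gamma>1/3$ for all $N$.

The symmetric point is therefore a strict local minimum, and the lowest one, for all $z\le z_c$. Just above $z_c$ it is unstable, and CP violating minima emerge from it continuously. Thus (22) gives the critical mass for every $N$.

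For $F\ge2$, equality in (21) gives the exact surface on which a pseudoscalar becomes massless. It is the phase boundary wherever the symmetric vacuum gives way continuously. We have not excluded an earlier first order transition in that case.

## 5 Discussion

For $F<N$, the first order transition of [2] at $\theta=\pi$ extends far beyond the regime in which it was derived. With squark mixing it persists up to the stability bound $B=m^2$. With a gaugino mass it persists precisely in the region (1), whatever the squark masses.

The difference between $N$ and $F$ branches is no obstacle to a smooth connection with the chiral Lagrangian. The ground state (13) is analytic as $\mu/m$ passes from small to large values. The number of branches changes by a reconnection among excited states at $\mu=m$, and the surplus metastable vacua disappear as described by (16).

Theories with $F\ge N$ are covered if all but at most $N-1$ flavors are heavy enough to be integrated out supersymmetrically. With $N$ or more light flavors the weakly coupled description used here is unavailable, and we do not improve on [2]. All our soft terms are also small compared with $\Lambda$. The chiral Lagrangian we reach is that of softly broken SQCD, and its continuation to fully decoupled superpartners remains open.

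## References

[1] I. Affleck, M. Dine and N. Seiberg, Nucl. Phys. B241 (1984) 493; Nucl. Phys. B256 (1985) 557; N. Seiberg, Phys. Rev. D49 (1994) 6857.

[2] N. Evans, S. D. H. Hsu and M. Schwetz, "Controlled Soft Breaking of N=1 SQCD," Phys. Lett. B404 (1997) 77, hep-th/9703197.

[3] O. Aharony, J. Sonnenschein, M. E. Peskin and S. Yankielowicz, Phys. Rev. D52 (1995) 6157, hep-th/9507013.

[4] S. P. Martin and J. D. Wells, "Chiral symmetry breaking and effective lagrangians for softly broken supersymmetric QCD," hep-th/9801157.

[5] M. Dine, P. Draper, L. Stephenson-Haskins and D. Xu, "θ and the η′ in Large N Supersymmetric QCD," arXiv:1612.05770.

[6] P. Draper, "Domain Walls and the CP Anomaly in Softly Broken Supersymmetric QCD," arXiv:1801.05477.

[7] D. Aldas, H. Murayama, B. Noether and D. R. Varier, "Phase Transitions at More Unusual Values of Theta," arXiv:2609.22613.

[8] H. Murayama, Phys. Rev. Lett. 126 (2021) 251601; C. Csáki, R. T. D'Agnolo, R. S. Gupta, E. Kuflik, T. S. Roy and M. Ruhdorfer, "On the Dynamical Origin of the η′ Potential and the Axion Mass," arXiv:2307.04809.

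[9] C. Csáki, M. Ruhdorfer and T. Youn, "Spontaneous CP Breaking in a QCD-like Theory," arXiv:2407.06252.

[10] R. Dashen, Phys. Rev. D3 (1971) 1879; E. Witten, Ann. Phys. 128 (1980) 363; P. Di Vecchia and G. Veneziano, Nucl. Phys. B171 (1980) 253.

[11] D. Gaiotto, Z. Komargodski and N. Seiberg, arXiv:1708.06806; P. Di Vecchia, G. Rossi, G. Veneziano and S. Yankielowicz, arXiv:1709.00731.
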